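\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\comm}{\operatorname{Comm}}
\newcommand{\mld}{\operatorname{Mould}}
\newcommand{\arbu}{\operatorname{Arb}}
\newcommand{\zinb}{\operatorname{Zinb}}
\newcommand{\bip}{\operatorname{Bip}}
\newcommand{\prim}{\operatorname{Pr}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tri}{\triangleleft}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{An anticyclic operad on connected bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

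\begin{document}
\maketitle

\begin{abstract}
  Chapoton defined an operad on shrubs, which are graded graphs
  avoiding two patterns. He gave a presentation of it and embedded it
  in the Zinbiel operad, compatibly with the anticyclic structure. We
  show that the excluded patterns can be dropped: all connected
  bipartite graphs form an anticyclic set-operad which embeds in the
  Zinbiel operad. It is the largest anticyclic suboperad whose
  elements are signed antimatroids. We give its presentation, prove
  that it is Koszul, and factor the fraction of every graph into
  irreducible polynomials.
\end{abstract}

\section*{Introduction}

Loday's Zinbiel operad $\zinb$ \cite{Lo} has a basis indexed by total
orders, and embeds in the operad $\mld$ of rational functions
\cite{Ch07,CHNT}. Both are anticyclic \cite{Ch05,Ch07}: in degree $n$
they carry an action of $\sym_{n+1}$. In \cite{Ch10}, Chapoton
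determined the smallest anticyclic set-suboperad of $\zinb$ containing
the commutative operad. Up to sign, it is an operad $\arbu$ on shrubs,
which are graphs with a height function and two excluded patterns. He
gave a presentation of $\arbu$, a product formula for the fraction of
a shrub, and a description of the action of $\sym_{n+1}$ on the shrubs
that are forests. Chapoton, Hivert and Novelli \cite{CHN} later placed
$\arbu$ in an operad of formal fractions with one more binary
generator, which is no longer contained in $\zinb$.

One may ask how far $\arbu$ can be enlarged inside $\zinb$. The image
of a shrub is the sum of a set of total orders which, like the set of
linear extensions of a poset, is an antimatroid. What is the largest
anticyclic set-suboperad of $\zinb$ whose elements are, up to sign,
sums over antimatroids? The answer is obtained by removing the
excluded patterns from the definition of shrubs.

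The resulting objects are all the connected bipartite graphs on
$\{0,1,\dots,n\}$. They form an operad $\bip$, whose composition is
the classical $1$-join of graphs. We send a graph to the sum of the
orders in which it can be searched from the vertex $0$. This is an
injective morphism of set-operads from $\bip$ to $\zinb$ which extends
Chapoton's, and on its image $\sym_{n+1}$ acts, up to an explicit
sign, by relabelling the vertices (Theorem \ref{main}). This describes
in particular the anticyclic action on all shrubs. Conversely, an
element of $\zinb$ that is a signed antimatroid for every choice of
root comes from a connected bipartite graph (Theorem \ref{maximal}).

The presentation of $\arbu$ extends with no new relation: one adds as
generators the graphs that are prime for the split decomposition
(Theorem \ref{presentation}). This step rests on a theorem of
Cunningham \cite{Cu}, in the form given by Gioan and Paul \cite{GP}.
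It also identifies shrubs with bipartite distance-hereditary graphs.

The product formula extends as well. The numerator of the fraction of
a prime graph is irreducible, and this gives the complete
factorisation of the fraction of every graph (Theorem
\ref{factorisation}). The fractions in question are residues of the
sums over linear extensions studied by Boussicault, F\'eray, Lascoux
and Reiner \cite{BFLR}, for which F\'eray and Reiner \cite{FR} found
product formulas beyond forests. Our proof uses the fact that their
residues are products, a device used by Panzer \cite{Pa} for the Hepp
bound of a matroid.

The last section shows that the linear operads spanned by $\bip$ and
$\arbu$ are Koszul.

\section{Combinatorics of bipartite graphs}

\subsection{Definitions}

Graphs are finite and simple. We write $G[S]$ for the subgraph induced
on $S$, $\Gamma(v)$ for the set of neighbours of $v$, and
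$\Gamma[v]=\Gamma(v)\cup\{v\}$. A set of vertices is called connected
if the graph induced on it is. For a nonempty finite set $I$ not
containing $0$, let $\bip(I)$ be the set of connected bipartite graphs
on $V=I\sqcup\{0\}$.

Consider a graph on $I$ with a height function $h:I\to\mathbb{N}$,
such that the heights of adjacent vertices differ by one and every
vertex of positive height has a lower neighbour. Joining a new vertex
$0$ to the vertices of height zero gives an element of $\bip(I)$. This
is a bijection, whose inverse is given by $h(i)=d(0,i)-1$. The
\textbf{shrubs} of \cite{Ch10} are the graphs with such a height
function that avoid two further patterns. We thus regard $\arbu(I)$ as
a subset of $\bip(I)$. The shape of the patterns will not be needed.

A \textbf{colouring} of a graph is a map $\eta:V\to\{\pm1\}$ taking
opposite values on adjacent vertices. A vertex is \textbf{high} if
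$\eta(v)=1$, and \textbf{low} otherwise. A connected bipartite graph
has two colourings.

A total order on $V$ is written as a word $w=w_0w_1\cdots w_n$. It is a
\textbf{search order} of $G$ if every letter but the first has a
neighbour among the earlier letters. These are also called successive
vertex orderings \cite{AEL}. In a connected graph, every vertex and
every oriented edge is the beginning of a search order.

A \textbf{cut} is a partition $\{S,S^c\}$ of $V$ into two nonempty
sides. It is trivial if one side is a singleton. Two cuts
\textbf{cross} if each side of one meets each side of the other. A
\textbf{split} is a nontrivial cut such that every vertex of $S$ with
a neighbour in $S^c$ is adjacent to every vertex of $S^c$ with a
neighbour in $S$. A connected graph with at least four vertices and no
split is \textbf{prime}. A prime graph has no cut vertex, hence no
vertex of degree one, and no two of its vertices have the same
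neighbours outside the pair that they form. Each of these
configurations would indeed give a split.

A \textbf{dibond} of a connected coloured graph is a cut whose sides
are both connected, and whose edges all have their low end in the same
side. This side contains all the neighbours of its high vertices, and
is called the \textbf{closed side}. Changing the colouring exchanges
the two sides and preserves the set of dibonds. In a prime graph,
every trivial cut is a dibond.

\subsection{Some lemmas}

In this subsection, $G$ is a connected coloured graph on $V$.

\begin{lemma}
  \label{component}
  Let $a$ be a vertex and $X$ a connected component of $G-\Gamma[a]$.
  Then $\{X,X^c\}$ is a dibond.
\end{lemma}
\begin{proof}
  Every component of $G-\Gamma[a]$ has a neighbour in $\Gamma(a)$, so
  $X^c$ is connected. The edges leaving $X$ all end in $\Gamma(a)$,
  whose vertices have the same colour.
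\end{proof}

\begin{lemma}
  \label{crossed}
  A nontrivial dibond which is not a split is crossed by a dibond.
\end{lemma}
\begin{proof}
  Let $T$ be its closed side. There are a low vertex $b\in T$ with a
  neighbour $a'\notin T$, and a high vertex $a\notin T$ with a
  neighbour $b'\in T$, such that $a$ and $b$ are not adjacent. The
  component of $b$ in $G-\Gamma[a]$ contains $b$ and $a'$, and contains
  neither $a$ nor $b'$. The dibond of Lemma \ref{component} therefore
  crosses $\{T,T^c\}$.
\end{proof}

\begin{lemma}
  \label{star}
  If $G$ is prime, there is a vertex $v$ such that
  $\{\Gamma[v],V\setminus\Gamma[v]\}$ is a nontrivial dibond.
\end{lemma}
\begin{proof}
  As $G$ is not complete bipartite, there are non-adjacent vertices
  $a,b$ of opposite colours. The component of $b$ in $G-\Gamma[a]$
  contains $\Gamma[b]$, hence at least three vertices. Choose a vertex
  $v$ and a component $U$ of $G-\Gamma[v]$ with $|U|$ as large as
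  possible. Let $Y\subset\Gamma(v)$ be the set of vertices outside $U$
  that have a neighbour in $U$. It is not empty.

  Let $x$ be a vertex outside $U\cup Y$. Then $U$ lies in a component
  of $G-\Gamma[x]$, and equals it by maximality. Hence
  $Y\subset\Gamma(x)$. So all the vertices outside $U\cup Y$ have the
  colour of $v$, and they all have $Y$ as their set of neighbours.
  Since $G$ is prime, $v$ is the only one. Thus
  $U=V\setminus\Gamma[v]$, and Lemma \ref{component} applies.
\end{proof}

\begin{lemma}
  \label{chain}
  Let $G$ be prime and $v$ as in Lemma \ref{star}. Assume that $v$ is
  high, and put $S=\Gamma[v]$ and $U=S^c$. Let $T$ be the closed side
  of a dibond crossing $\{S,U\}$. Then $v\notin T$. If $Z$ is a
  connected component of $G[T^c]-v$, then:
  \begin{enumerate}
  \item $Z$ meets both $S$ and $U$, and $\{Z,Z^c\}$ is not a dibond;
  \item $T'=T\cup Z$ is the closed side of a dibond, which either
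    crosses $\{S,U\}$ or is $\{V\setminus\{v\},\{v\}\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $T$ is closed and does not contain $S$, it does not contain
  $v$. Since $T^c$ is connected, $Z$ contains a neighbour $b$ of $v$.
  This low vertex has another neighbour $a$, which lies in $U$. As $T$
  is closed and $b\notin T$, we have $a\notin T$, so $a\in Z$.

  The vertex $v$ is not a cut vertex, so there is an edge between $Z$
  and $T$. Its high end is in $Z$, whereas the edge $bv$ has its low
  end in $Z$. This proves the first point, and shows that $T'$ is
  connected. The complement of $T'$ consists of $v$ and the other
  components of $G[T^c]-v$, so it is connected too. An edge leaving
  $T'$ starts in $T$ or ends at $v$, so its low end is in $T'$.
  Finally, if there is another component, it meets $U$ by the first
  point, and the new dibond crosses $\{S,U\}$.
\end{proof}

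\subsection{The split decomposition}

Let $G$ and $H$ be graphs, with vertices $i$ and $j$ respectively.
Their \textbf{join} along $i$ and $j$ is the disjoint union of $G-i$
and $H-j$, with an edge added from every neighbour of $i$ to every
neighbour of $j$. If $G$ and $H$ are connected and bipartite, with at
least two vertices, then so is their join. For bipartiteness, colour
them so that $i$ and $j$ have opposite colours. When both have at
least three vertices, the join comes with a split. Conversely, a split
of a connected graph expresses it as a join in a unique way, and the
two factors are isomorphic to induced subgraphs.

More generally, consider a tree with set of leaves $V$ in which every
node (inner vertex) is labelled by a connected graph on the set of its
incident edges. Performing the joins along all the inner edges gives a
graph on $V$. Two leaves are adjacent in it if and only if, at each
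node of the path between them, the two edges of the path are adjacent
in the label. The result is therefore independent of the order of the
joins. Removing a node partitions $V$ into the \textbf{branches} of
this node.

A \textbf{star} is a graph $K_{1,k}$ with $k\geq2$. Joining the centre
of a star with a non-central vertex of another star gives a star. A
tree is \textbf{reduced} if its labels are stars or prime graphs, and
no inner edge joins the centre of a star with a non-central vertex of
another star. We use the following theorem of Cunningham \cite{Cu},
see \cite[\S 2.2]{GP}. The general statement also allows complete
graphs as labels, but these cannot occur for a bipartite graph.

\begin{theorem}
  \label{cunningham}
  Every connected bipartite graph $G$ with at least three vertices is
  the join of a unique reduced tree, called its split tree. The labels
  of this tree are bipartite. Every split of $G$ comes from an inner
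  edge of the tree or from a split of one of its stars.
\end{theorem}

\section{The operad of bipartite graphs}

\subsection{Definition}

For $G\in\bip(I)$, $H\in\bip(J)$ and $i\in I$, let $G\circ_i H$ be the
join of $G$ and $H$ along the vertex $i$ of $G$ and the vertex $0$ of
$H$.

\begin{proposition}
  These compositions define a set-operad $\bip$, of which $\arbu$ is a
  suboperad.
\end{proposition}
\begin{proof}
  The graph with one edge is a unit, and the compositions commute with
  relabelling. The two associativity axioms hold because the join of a
  tree does not depend on the order of the joins. The neighbours of
  $0$ in $H$ are its vertices of height zero, so on shrubs this is the
  composition of \cite[\S 2.1]{Ch10}.
\end{proof}

\subsection{Presentation by generators and relations}

The three elements of $\bip(\{1,2\})$ are the stars with centres $0$,
$1$ and $2$. They are the shrubs denoted by $[1][2]$, $[1\tri2]$ and
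$[2\tri1]$. By \cite[\S 2.2]{Ch10}, they generate $\arbu$, with the
defining relations
\begin{gather}
  \label{rel1}
  [*\tri1]\circ_*[3\tri2]=[*\tri2]\circ_*[3\tri1]=[3\tri*]\circ_*[1][2],\\
  \label{rel2}
  [*][1]\circ_*[2][3]=[*][2]\circ_*[3][1].
\end{gather}
Let $\prim(I)\subset\bip(I)$ be the set of prime graphs.

\begin{theorem}
  \label{presentation}
  The operad $\bip$ is the coproduct of $\arbu$ and the free operad on
  the species $\prim$. In other words, it is generated by $[1][2]$,
  $[1\tri2]$ and the prime bipartite graphs, subject only to
  \eqref{rel1} and \eqref{rel2}.
\end{theorem}
\begin{proof}
  Every star is a composite of stars with three vertices, so it is a
  shrub. Every element of the coproduct other than the unit is
  represented by a tree labelled by stars and prime graphs. Suppose
  that an inner edge joins the centre of a star with a non-central
  vertex of another. The composite of these two stars is a star, and
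  this equality holds in $\arbu$. The edge can thus be contracted
  without changing the element of the coproduct. Every element other
  than the unit is therefore represented by a reduced tree. By Theorem
  \ref{cunningham}, the natural morphism from the coproduct to $\bip$
  is bijective.
\end{proof}

\begin{corollary}
  \label{shrubs}
  A connected bipartite graph with at least three vertices is a shrub
  if and only if its split tree has no prime node.
\end{corollary}

The connected graphs with no prime node are the distance-hereditary
graphs \cite{HM,GP}.

\textbf{Remark}: the operad $\bip$ is much larger than $\arbu$. Adding
edges to a spanning tree of a complete bipartite graph shows that it
has at least $2^{\lfloor(n-1)^2/4\rfloor}$ elements in degree $n$,
while there are at most $3^{n-1}(2n-3)!!$ shrubs. It is not finitely
generated, since the even cycles of length at least six are prime.

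\section{The morphism to Zinbiel and moulds}

\subsection{Fractions and residues}

We work over $\CC$. Let $E_V$ be the space of vectors $u\in\CC^V$ whose
coordinates sum to zero, and write $u_S=\sum_{v\in S}u_v$. Distinct
cuts $\{S,S^c\}$ define distinct hyperplanes $u_S=0$ of $E_V$, and
such a hyperplane is $E_S\times E_{S^c}$.

For $V=I\sqcup\{0\}$, the space $\mld(I)$ is the field of rational
functions on $E_V$, that is, of the variables $(u_i)_{i\in I}$. The
composition with $g\in\mld(J)$ is
\begin{equation}
  \label{compo}
  f\circ_i g=u_J\cdot g\cdot f\big|_{u_i=u_J}.
\end{equation}
The anticyclic structure is the action of $\sym_V$ by permutation of
the coordinates \cite[\S 4]{Ch10}.

For a word $y$ with distinct letters, let $\varphi(y)=\prod_Y1/u_Y$,
where $Y$ runs over the nonempty final segments of $y$. This is the
integral of $\exp(-\sum u_vt_v)$ over $0<t_{y_1}<t_{y_2}<\cdots$.
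Hence, if $x$ and $y$ have no common letter, $\varphi(x)\varphi(y)$ is
the sum of the $\varphi(z)$ over the shuffles $z$ of $x$ and $y$. The
$\varphi(\pi)$, for the total orders $\pi$ on $I$, span the suboperad
$\zinb$ of $\mld$ \cite{CHNT}. By \eqref{compo} and the shuffle rule,
\begin{equation}
  \label{zinbcompo}
  \varphi(\pi)\circ_i\varphi(\sigma)=\sum_\tau\varphi(\tau).
\end{equation}
Here $\tau$ runs over the total orders on $(I\setminus\{i\})\sqcup J$
that induce $\sigma$ on $J$, and that give $\pi$ when the first letter
of $J$ is renamed $i$ and the other letters of $J$ are erased.

For a total order $w=w_0\cdots w_n$ on a set $V$, let
$\fr{w}=\varphi(w_1\cdots w_n)$, regarded as a function on $E_V$. Let
$\mathcal{Z}(V)$ be the span of these functions. If $w=xry$, where $r$
is a letter, then $\fr{w}=(-1)^{|x|}\varphi(\bar x)\varphi(y)$, where
$\bar x$ is the reverse of $x$. So $\mathcal{Z}(V)$ is spanned by the
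$\fr{w}$ with any prescribed first letter. In particular
$\mathcal{Z}(I\sqcup\{0\})=\zinb(I)$.

The elements of $\mathcal{Z}(V)$ have only simple poles. Let $\res_Sf$
be the restriction of $u_Sf$ to $E_S\times E_{S^c}$. Then
\begin{equation}
  \label{resword}
  \res_S\fr{w}=
  \begin{cases}
    \fr{x}\fr{y}&\text{if $w=xy$ and $S$ is the set of letters of $y$},\\
    -\fr{x}\fr{y}&\text{if $w=xy$ and $S$ is the set of letters of $x$},\\
    0&\text{otherwise}.
  \end{cases}
\end{equation}
In particular $\res_v=\res_{\{v\}}$ maps $\mathcal{Z}(V)$ to
$\mathcal{Z}(V\setminus\{v\})$. For $f\in\mathcal{Z}(V)$, define the
numbers
\[
  c_f(w)=\res_{w_1}\res_{w_2}\cdots\res_{w_n}f.
\]
If $w$ and $w'$ have the same first letter, \eqref{resword} gives
$c_{\fr{w'}}(w)=\delta_{w,w'}$. Therefore, for every $r\in V$, the
$\fr{w}$ with $w_0=r$ form a basis of $\mathcal{Z}(V)$, and
\begin{equation}
  \label{expansion}
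  f=\sum_{w_0=r}c_f(w)\fr{w}.
\end{equation}
As $\fr{ij}=-\fr{ji}$, we also have
\begin{equation}
  \label{antisym}
  c_f(ijy)=-c_f(jiy).
\end{equation}

\subsection{Search orders}

For $G\in\bip(I)$, let $\gamma(G)$ be the sum of the $\fr{w}$ over the
search orders $w$ of $G$ that start with $0$.

\begin{proposition}
  \label{morphism}
  The map $\gamma:\bip\to\zinb$ is a morphism of set-operads. It
  extends the morphism from $\arbu$ to $\zinb$ of \cite{Ch10}.
\end{proposition}
\begin{proof}
  Let $K=G\circ_iH$. Let $A$ be the set of neighbours of $i$ in $G$,
  and $B$ that of $0$ in $H$. A total order $\tau$ on
  $(I\setminus\{i\})\sqcup J$ determines $\pi$ and $\sigma$ as in
  \eqref{zinbcompo}. We must show that $0\tau$ is a search order of
  $K$ if and only if $0\pi$ and $0\sigma$ are search orders of $G$ and
  $H$.

  Let $j$ be the first letter of $\sigma$. It has an earlier neighbour
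  in $0\tau$ if and only if $j\in B$ and some vertex of $A$ precedes
  it. This says exactly that $j$ has an earlier neighbour in $0\sigma$
  and that $i$ has one in $0\pi$. Assume that this holds.

  A later letter of $J$ that lies in $B$ then has an earlier neighbour
  both in $0\tau$ and in $0\sigma$. A letter of $J$ outside $B$ has the
  same neighbours in $K$ and in $H$. A letter of $I\setminus\{i\}$ has
  an earlier neighbour belonging to $J$ if and only if it lies in $A$
  and follows $j$, that is, if and only if $i$ is an earlier neighbour
  of it in $0\pi$. Its other neighbours are the same in $K$ and in
  $G$. This proves the equivalence.

  Finally, $\gamma([2\tri1])=\varphi(21)$ and
  $\gamma([1][2])=\varphi(12)+\varphi(21)$. These values characterise
  the morphism of \cite{Ch10}.
\end{proof}

\section{Anticyclic structure}

\subsection{Action on graphs}

We now write $\gamma(G)$ in a form that does not single out the vertex
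$0$. Let $G$ be a coloured graph on a nonempty set $V$, not
necessarily connected. Call a total order \textbf{admissible} if the
low end of each edge precedes its high end. Put
\begin{equation}
  \label{deff}
  \Phi_G=\sum_{w\text{ admissible}}\fr{w},\qquad
  f_G=\Big(\prod_{v\in V}\eta(v)\Big)\Phi_G.
\end{equation}

\begin{proposition}
  \label{reroot}
  For $f=f_G$, the coefficient $c_f(w)$ is $\eta(w_0)$ if $w$ is a
  search order of $G$, and is zero otherwise. In particular
  $f_G\neq0$ if and only if $G$ is connected.
\end{proposition}
\begin{proof}
  Suppose $|V|\geq2$ and apply \eqref{resword} to $S=\{v\}$. If $v$ is
  high and has a neighbour, it is never the first letter of an
  admissible word, and the admissible words ending with $v$ correspond
  to those of $G-v$. So $\res_v\Phi_G=\Phi_{G-v}$. If $v$ is low and
  has a neighbour, we get $\res_v\Phi_G=-\Phi_{G-v}$ in the same way.
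  If $v$ is isolated, it can be put first or last, and the two
  contributions cancel. Thus $\res_vf_G$ is $f_{G-v}$ if $v$ has a
  neighbour, and is zero otherwise. Iterate, and note that the graph
  with the single vertex $w_0$ has fraction $\eta(w_0)$.
\end{proof}

As in \cite{Ch10}, let $\bip\times\ZZ_{/2}$ be the operad of graphs
with a sign, the signs being multiplied under composition. We identify
a signed graph $(G,\varepsilon)$ with the coloured graph in which
$\eta(0)=\varepsilon$.

\begin{theorem}
  \label{main}
  The map $(G,\varepsilon)\mapsto\varepsilon\gamma(G)$ is an injective
  morphism of set-operads from $\bip\times\ZZ_{/2}$ to $\zinb$, hence
  to $\mld$. Its image is an anticyclic set-suboperad, on which
  $\sym_V$ acts by relabelling the vertices of coloured graphs.
\end{theorem}
\begin{proof}
  It is a morphism by Proposition \ref{morphism}. By Proposition
  \ref{reroot} and \eqref{expansion}, we have
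  $\varepsilon\gamma(G)=f_G$. The definition \eqref{deff} commutes
  with all the permutations of $V$, which proves the last assertion.

  The function $f=f_G$ determines all the numbers $c_f(w)$. Two
  vertices $i,j$ are adjacent if and only if some word beginning with
  $ij$ has a nonzero coefficient, and this coefficient is then
  $\eta(i)$. So $f_G$ determines the coloured graph.
\end{proof}

Thus the transposition of $0$ and $i$ exchanges these two labels in
the graph, and multiplies the sign by $(-1)^{d(0,i)}$. For forests,
this is the rule found in \cite[\S 4.1]{Ch10}.

\subsection{Maximality}

A nonempty set $L$ of total orders on a finite set is an
\textbf{antimatroid} if the family of initial segments of its members
is closed under union, and $L$ contains every total order whose
initial segments all belong to this family. These are the sets of
basic words of antimatroids in the sense of \cite{KLS}. Let us say
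that $f\in\mathcal{Z}(V)$ is \textbf{antimatroidal at} $r\in V$ if
\[
  f=\lambda_r\sum_{\pi\in L_r}\fr{r\pi}
\]
for a scalar $\lambda_r\neq0$ and an antimatroid $L_r$ on
$V\setminus\{r\}$.

\begin{theorem}
  \label{maximal}
  Let $|V|\geq2$. An element of $\mathcal{Z}(V)$ is antimatroidal at
  every $r\in V$ if and only if it is a nonzero multiple of $f_G$ for
  a connected coloured graph $G$. Consequently, $\bip\times\ZZ_{/2}$ is
  the largest anticyclic set-suboperad of $\zinb$ whose elements are,
  up to sign, sums over antimatroids.
\end{theorem}
\begin{proof}
  The initial segments of the search orders starting with $r$ are the
  connected sets containing $r$. They are closed under union, so $f_G$
  is antimatroidal at every vertex by Proposition \ref{reroot}.

  Conversely, let $f$ be antimatroidal at every vertex. Call a
  nonempty set $S$ feasible if it is an initial segment of a word $w$
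  with $c_f(w)\neq0$. We claim that $w$ can then be chosen to start
  with any given $r\in S$. Write $w=xy$, where $x$ is an order on $S$.
  Taking residues along the letters of $y$, from right to left, gives
  a nonzero $g\in\mathcal{Z}(S)$ such that $c_g(x')=c_f(x'y)$ for all
  $x'$. By \eqref{expansion}, some $x'$ starting with $r$ has
  $c_g(x')\neq0$, which proves the claim.

  Hence the feasible sets containing $r$ are the initial segments of
  the words $r\pi$ with $\pi\in L_r$. Two consequences follow. The
  union of two feasible sets with a common element is feasible. Also,
  $c_f(w)\neq0$ if and only if all the nonempty initial segments of
  $w$ are feasible.

  Let $G$ be the graph whose edges are the feasible pairs. Let $S$ be
  feasible and $v\notin S$. If $v$ has a neighbour in $S$, then
  $S\cup\{v\}$ is feasible, being the union of $S$ and an edge that
  meets it. Conversely, if $S\cup\{v\}$ is feasible, the claim applied
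  with $r=v$ gives a word whose first two letters form an edge from $v$
  to $S$. So $c_f(w)\neq0$ if and only if $w$ is a search order of
  $G$, and $G$ is connected.

  For an edge $ij$, equation \eqref{antisym} gives
  $\lambda_i=-\lambda_j$. Thus $\lambda_r=\lambda\eta(r)$ for a scalar
  $\lambda$ and a colouring $\eta$ of $G$, and $f=\lambda f_G$.

  For the last assertion, let $f$ belong to a suboperad of the stated
  kind. Its images under $\sym_V$ are antimatroidal at $0$, with
  coefficient $\pm1$. So $f$ is antimatroidal at every vertex, and
  $\lambda=\pm1$.
\end{proof}

\textbf{Remark}: it would not be enough to ask that, for every root,
the nonzero coefficients be equal. Take two edge-disjoint spanning
trees $T_1,T_2$ of $K_{4,4}$, with the same colouring. They have no
common search order, so $f_{T_1}+f_{T_2}$ has this weaker property. If
it came from a graph, this graph would be $T_1\cup T_2$. But a word
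beginning with $xyz$, where $xy\in T_1$ and $yz\in T_2$, is a search
order of neither tree.

\section{Factorisation of the fractions}

\subsection{Poles}

In this section, $G$ is a connected coloured graph. The colouring only
affects signs. The next statement is close to known descriptions of
poles and residues in \cite{BFLR,Pa}, and we include its short proof.

\begin{proposition}
  \label{poles}
  The poles of $f_G$ are the hyperplanes $u_T=0$ given by the dibonds
  $\{T,T^c\}$. They are simple, and
  $\res_Tf_G=\pm f_{G[T]}f_{G[T^c]}$.
\end{proposition}
\begin{proof}
  Apply \eqref{resword} to \eqref{deff}. A side of a cut can be an
  initial segment of an admissible word only if it contains the low
  ends of all the edges of the cut. At most one side $T$ has this
  property, since $G$ is connected. The admissible words with initial
  segment $T$ are then the concatenations of admissible words of
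  $G[T]$ and $G[T^c]$. So the residue is $\pm f_{G[T]}f_{G[T^c]}$. By
  Proposition \ref{reroot}, it is nonzero exactly when both sides are
  connected.
\end{proof}

From now on, a dibond is denoted by its closed side. We can write
\[
  f_G=\frac{N_G}{\prod_Tu_T},
\]
where $T$ runs over the dibonds and $N_G$ is a homogeneous polynomial
on $E_V$, divisible by none of the $u_T$. For every dibond $T$,
\begin{equation}
  \label{restrict}
  N_G\big|_{u_T=0}=\pm f_{G[T]}\,f_{G[T^c]}\prod_{T'\neq T}u_{T'}.
\end{equation}

We shall use an elementary observation. Let
$V=V_1\sqcup\dots\sqcup V_k$, and say that a set $S$ \textbf{divides}
$V_j$ if it meets $V_j$ without containing it. The restriction of
$u_S$ to $E_{V_1}\times\dots\times E_{V_k}$ has a nonzero component on
$E_{V_j}$ exactly when $S$ divides $V_j$. If $u_X$ and $u_S$ have
nonzero proportional restrictions, then $X$ and $S$ divide the same
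parts, and $X$ or $X^c$ agrees with $S$ on all these parts.

\subsection{Irreducible factors}

Let $(e_v)_{v\in V}$ be the standard basis of $\CC^V$. For a polynomial
$Q$ on $E_V$, declare $i$ and $j$ equivalent if $Q$ is invariant under
translations in the direction $e_i-e_j$. We call the equivalence
classes the \textbf{classes} of $Q$.

\begin{theorem}
  \label{factorisation}
  Let $G$ be a connected bipartite graph with at least three vertices.
  \begin{enumerate}
  \item[(a)] If $G$ is prime, then $N_G$ is irreducible over $\CC$, its
    degree is at least two, and its classes are singletons.
  \item[(b)] In general, the factorisation of $N_G$ into irreducible
    polynomials is
    \begin{equation}
      \label{product}
      N_G=\pm\prod_KN_K(u_{R_1},\dots,u_{R_k})\prod_eu_{R_e}.
    \end{equation}
    Here $K$ runs over the prime nodes of the split tree, and
    $R_1,\dots,R_k$ are the branches of $K$. The index $e$ runs over
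    the inner edges joining the centres of two stars, and $R_e$ is a
    side of the split given by $e$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We first deduce (b) from (a) for the prime nodes of $G$. By
  Proposition \ref{morphism} and \eqref{compo},
  \[
    f_G=\pm\prod_{\text{nodes }K}f_K(u_{R_1},\dots,u_{R_k})
    \prod_{\text{inner edges }e}u_{R_e}.
  \]
  The fraction of a star is $\pm1/\prod u_b$, over its non-central
  vertices $b$. The fraction of a prime graph has a pole at each of
  its vertices. So $u_{R_e}$ cancels against a pole unless $e$ joins
  two centres. In that case it is not a pole of any node, because $R_e$
  is a union of branches only for the two ends of $e$. The sums over
  the branches of a node satisfy no relation other than having total
  zero. So $N_K(u_{R_1},\dots,u_{R_k})$ is irreducible of degree at
  least two, and does not cancel either. This proves (b).

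  Moreover, the classes of a factor in \eqref{product} are the branches
  of a prime node or the two sides of an inner edge. Hence:
  \begin{itemize}
  \item[$(*)$] a class of an irreducible factor of $N_G$ that has at
    least two elements is a side of a split of $G$.
  \end{itemize}

  We now prove (a) by induction on the number of vertices. Let $G$ be
  prime and $N=N_G$. We may use $(*)$ for smaller graphs. Choose $v$ as
  in Lemma \ref{star}, and the colouring for which $v$ is high. Put
  $S=\Gamma[v]$, $U=S^c$ and $H=E_S\times E_U$. Let $\mathcal{X}$ be
  the set of dibonds crossing $S$. It is not empty, by Lemma
  \ref{crossed}. Write $N=P_1\cdots P_m$ with the $P_k$ irreducible,
  repetitions being allowed.

  \medskip
  \textbf{Step 1: restriction to $H$.} A dibond other than $S$ that is
  not in $\mathcal{X}$ has a side strictly contained in $S$ or in $U$.
  A connected proper subset of $S$ with at least two elements consists
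  of $v$ and some of its neighbours, but not all. It contains the high
  end of an edge leaving it, at $v$, and the low end of an edge going
  to $U$. So it is not a side of a dibond, and the only sides strictly
  contained in $S$ are the singletons. Since
  $f_{G[S]}=\pm1/\prod_{b\in\Gamma(v)}u_b$, equation \eqref{restrict}
  gives
  \begin{equation}
    \label{onH}
    N\big|_H=M\cdot u_v\prod_{T\in\mathcal{X}}u_T,
  \end{equation}
  where $M$ is a nonzero rational function on $E_U$.

  On $H$, the forms $u_v$ and $u_T$, for $T\in\mathcal{X}$, are
  pairwise non-proportional and have nonzero components on $E_S$. So
  each of them is a simple factor of $N|_H$, and all the other factors
  are polynomials on $E_U$. In particular $\deg N\geq2$. Let $k(T)$ be
  the unique index $k$ such that $u_T$ divides $P_k|_H$. This makes
  sense for $T\in\mathcal{X}$, and also for the dibond
  $T_v=V\setminus\{v\}$, whose form is $-u_v$.

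  \medskip
  \textbf{Step 2: $k(T)=k(T_v)$ for all $T\in\mathcal{X}$.} Take $Z$
  and $T'=T\cup Z$ as in Lemma \ref{chain}, and let $C$ be the
  complement of $T'$. Consider the subspace
  $\Pi=E_T\times E_Z\times E_C$, defined by $u_T=u_{T'}=0$. All the
  edges between $Z$ and $C$ end at $v$, so $\{Z,C\}$ is a dibond of
  $G[T^c]$. On the hyperplane $u_T=0$ we have $u_{T'}=u_Z$. Hence
  \eqref{restrict} and Proposition \ref{poles} give
  \begin{equation}
    \label{onPi}
    N\big|_\Pi=\pm f_{G[T]}\,f_{G[Z]}\,f_{G[C]}
    \prod_{T''\neq T,T'}u_{T''}.
  \end{equation}
  None of these linear forms vanishes on $\Pi$, because $\{Z,Z^c\}$ is
  not a dibond.

  The set $S$ divides both $T$ and $Z$. So $u_S|_\Pi$ is neither a zero
  nor a pole of the three fractions in \eqref{onPi}, each of which
  depends on a single factor of $\Pi$. Suppose that $u_{T''}$ is
  proportional to $u_S$ on $\Pi$. Then a side $X$ of $T''$ agrees with
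  $S$ on every part that $S$ divides. If $T'\in\mathcal{X}$, then $S$
  divides $C$ too, and $X=S$. Otherwise $C=\{v\}$, and $X$ is $S$ or
  $\Gamma(v)$. The latter is not connected, so again $X=S$.

  Therefore $u_S$ is a simple factor of $N|_\Pi$, and only one of the
  $P_k$ vanishes on $\Pi\cap H$. But both $P_{k(T)}$ and $P_{k(T')}$
  vanish there, so $k(T)=k(T')$. Either $T'=T_v$, or $T'$ is a larger
  member of $\mathcal{X}$. Repeating the argument gives $k(T)=k(T_v)$.

  \medskip
  \textbf{Step 3: the other factors are invariant under $E_S$.} Write
  $N=PQ$ with $P=P_{k(T_v)}$. By Steps 1 and 2, $Q|_H$ is a polynomial
  on $E_U$. Let $b\in\Gamma(v)$ and $\rho=e_v-e_b$. For a rational
  function $g$, let $\deg_\rho g$ be the degree in $t$ of
  $g(u+t\rho)$. Let $d$ be the number of dibonds that separate $v$ from
  $b$.

  Every $\fr{w}$ has $\deg_\rho\leq-1$, since one of the final segments
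  of $w$ separates $v$ from $b$. Hence $\deg_\rho N\leq d-1$. On the
  other hand $\deg_\rho f_{G[S]}=-1$, so \eqref{restrict} gives
  $\deg_\rho(N|_H)=d-1$. Thus
  \[
    \deg_\rho N\leq\deg_\rho(N|_H)=\deg_\rho(P|_H)\leq\deg_\rho P,
  \]
  and $\deg_\rho Q=0$. These vectors $\rho$ span $E_S$. So each
  irreducible factor of $Q$ has a class containing $S$.

  \medskip
  \textbf{Step 4: $Q$ is constant.} Otherwise, let $Q_0$ be an
  irreducible factor of $Q$, and $R$ its class containing $S$. Then
  $R\neq V$, and $Q_0$ is a polynomial in the variables $u_x$ for
  $x\notin R$. These variables remain independent on the hyperplane
  $u_v=0$. So the restriction $Q_1$ of $Q_0$ to this hyperplane is
  irreducible, and $R\setminus\{v\}$ is one of its classes. By
  \eqref{restrict} for $T_v$, either $Q_1$ divides $N_{G-v}$, or it is
  proportional to the restriction of $u_T$ for some dibond $T\neq T_v$.

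  In the second case, $Q_0$ is proportional to $u_{R^c}$, and one side
  of $T$ is $R^c$ or $R^c\cup\{v\}$. It is not $R^c$, because $u_T$
  does not divide $N$. It is not $R^c\cup\{v\}$ either, because
  $R^c\subset U$ contains no neighbour of $v$.

  So $Q_1$ divides $N_{G-v}$. The class $R\setminus\{v\}$ contains
  $\Gamma(v)$, hence at least two elements. By $(*)$, it is a side of a
  split of $G-v$. All the neighbours of $v$ lie in $R$, so $\{R,R^c\}$
  is a split of $G$. This is a contradiction, and $N$ is irreducible.

  \medskip
  \textbf{Step 5: the classes of $N$ are singletons.} Suppose that $N$
  is invariant in the direction $\rho=e_i-e_j$, with $i\neq j$. Suppose
  first that a nontrivial dibond $T$ separates $i$ from $j$. By Lemma
  \ref{crossed}, it is crossed by a dibond $T'$. As $T'$ divides both
  $T$ and $T^c$, the form $u_{T'}$ is not a pole of
  $f_{G[T]}f_{G[T^c]}$. By \eqref{restrict}, $N$ vanishes on the
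  subspace $u_T=u_{T'}=0$. It then vanishes on the hyperplane spanned
  by this subspace and $\rho$. This is impossible, since $N$ is
  irreducible of degree at least two.

  So $i$ and $j$ are separated only by the two trivial dibonds, and
  $u_iu_jf_G$ is invariant in the direction $\rho$. Its restrictions to
  $u_i=0$ and to $u_j=0$ are $\pm u_jf_{G-i}$ and $\pm u_if_{G-j}$.
  They are the same function of the variables $u_x$ for $x\neq i,j$.
  Hence $f_{G-i}=\pm f_{G-j}$ when $i$ and $j$ are identified. By the
  injectivity in Theorem \ref{main}, $i$ and $j$ have the same
  neighbours outside $\{i,j\}$. This contradicts the primality of $G$.
\end{proof}

For example, let $G$ have high vertices $a_1,a_2,a_3$, with respective
sets of neighbours $\{b_1,b_2\}$, $\{b_1,b_2,b_3\}$ and $\{b_2,b_3\}$.
It consists of two squares sharing an edge, and is prime. Abbreviate
$u_{a_i}$ to $a_i$ and $-u_{b_i}$ to $b_i$, and put $s=b_1+b_2-a_1$ and
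$t=b_2+b_3-a_3$. Then
\[
  \Phi_G=\frac{b_2\,s\,t+b_1(b_2+b_3)\,s+b_3(b_1+b_2)\,t}
  {a_1a_2a_3\,b_1b_2b_3\,s\,t}.
\]

\begin{corollary}
  The numerator of $f_G$ is a product of linear forms if and only if
  $G$ is a shrub. If $G$ is prime, then $f_G$ is not a composite in
  $\mld$ of two elements of degrees at least two.
\end{corollary}
\begin{proof}
  The first assertion follows from \eqref{product} and Corollary
  \ref{shrubs}. For the second, suppose that $f_G=g\circ_ih$ with
  $g\in\mld(I)$, $h\in\mld(J)$ and $|I|,|J|\geq2$. By \eqref{compo},
  the irreducible polynomial $N_G$ divides the numerator of
  $u_J\,g|_{u_i=u_J}$ or that of $h$. The former is invariant under
  $E_J$ and the latter under $E_{V\setminus J}$. So $N_G$ has a class
  with at least two elements, which contradicts Theorem
  \ref{factorisation}.
\end{proof}

\section{The dual operad}

Let $\CC\bip$ be the linear operad spanned by $\bip$, and give weight
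one to the generators of Theorem \ref{presentation}. This makes
$\CC\bip$ a quadratic operad. A prime graph has weight one, and a star
with $n$ non-central vertices has weight $n-1$. A quadratic operad is
Koszul if its bar construction has homology only where the degree,
that is, the number of nodes, equals the weight \cite{LV}. For the
non-symmetric operad of formal fractions of \cite{CHN}, Koszulness was
obtained there by rewriting.

\begin{proposition}
  The operads $\CC\bip$ and $\CC\arbu$ are Koszul. For $n\geq2$, the
  component of degree $n$ of the dual operad of $\CC\bip$ has dimension
  $(n-1)!+n!+|\prim(\{1,\dots,n\})|$.
\end{proposition}
\begin{proof}
  In arity $n\geq2$, the bar construction has a basis of trees labelled
  by connected bipartite graphs with at least three vertices. The
  differential contracts inner edges. The complex is thus a direct sum
  over the possible joins $G$.

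  A split determines the two factors of the join, and the other splits
  that do not cross it correspond to the splits of these factors. So
  the trees with join $G$ correspond to the sets of pairwise
  non-crossing splits of $G$. Up to a shift, the summand of $G$ is the
  augmented chain complex of the simplicial complex formed by these
  sets.

  If the split tree of $G$ has an inner edge, the corresponding split
  crosses no split of $G$, by Theorem \ref{cunningham}. The simplicial
  complex is then a cone, and the summand is acyclic. If $G$ is prime,
  the summand is one-dimensional, in degree one. If $G$ is a star,
  every nontrivial cut is a split, and the summand is the bar
  construction of $\comm$ in arity $n$. Its homology has dimension
  $(n-1)!$ and lies in degree $n-1$ \cite{LV}.

  In each case, the homology lies in the degree given by the weight of
  $G$. There are $n+1$ stars, and $(n+1)(n-1)!=(n-1)!+n!$. Finally, by
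  Theorem \ref{presentation}, the bar construction of $\CC\arbu$ is the
  sum of the summands indexed by shrubs.
\end{proof}

The stars account for the dual operad of $\arbu$ computed in
\cite[\S 5]{Ch10}, whose component of degree $n\geq2$ is
$\operatorname{Lie}(n)\oplus\operatorname{Ass}(n)$.

\end{document}
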